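\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{An Optimal Iterative Rejection Sampling Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An event generator evaluates an expensive function at $N$ random points and
keeps some of them as unweighted events. Sherstnev proposed to recover more
events from the rejected points by iterating the von Neumann procedure, but gave
no bound on the resulting error. We determine exactly how close $n$ selected
points can come to $n$ independent true events, for all $n<N$. To our knowledge
this was known only for $n=1$. Under a monotonicity condition on the weights we
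construct an iterative procedure, with a stopping rule, that minimises the total
variation distance, the relative entropy and every other convex divergence among
all selection rules. It uses the distribution of the weights and no new function
values. The least relative entropy is an explicit one-dimensional integral. For
arbitrary weights we give an exact formula for the least total variation distance
in terms of order statistics. For a Gaussian peak in $d\ge3$ dimensions and a
fixed tolerance, the optimal number of events exceeds the von Neumann mean by an
explicit multiple of $N^{(d+2)/(d+4)}$.
\end{abstract}

\section{Introduction}
\label{intro}

Analyses in high energy physics compare collision data with simulated events.
Like the data, these events should be independent, carry equal weights and follow
a density proportional to a given function $f$, usually a squared matrix element.
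A generator draws $N$ points from a simpler density $g$, computes their weights,
and applies the hit-and-miss procedure of von Neumann~\cite{vN}. If the maximum
weight is $M$ times the mean weight, $N/M$ points survive on average. When $M$ is
large, most evaluations of $f$ produce no event.

Sherstnev~\cite{Sh} asked how many more events the same sample can supply. His
method gives the rejected points new weights and repeats the selection, for as
long as the weights stay positive and the estimate of the total integral stays
within its statistical error. It produced more events in three numerical tests.
However, his stopping rule comes with no bound on the distribution of the
accepted events, and the best possible yield was left open. Present generators
usually lower the maximum weight and let a few events keep an
overweight~\cite{primer}.

Much more is known when only one point is selected. Block and
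Polyanskiy~\cite{BP} gave worst-case upper and lower bounds on its error. Shin,
Pang and Jun~\cite{SPJ} attained the guarantee of the best acceptance threshold
without tuning. Verine et al.~\cite{OBRS} showed that a clipped weight is the
best acceptance function at a given acceptance rate, for every convex divergence.
Border's theorem~\cite{Border} describes all laws that one selected point can
have, and Hu et al.~\cite{Hu} express its least total variation error as
$\sup_B[Q(B)^N-P(B)]$, where $Q$ is the proposal and $P$ the target. For several
outputs, Thams et al.~\cite{Thams} resample $o(\sqrt N)$ points under a second
moment condition. Jiang et al.~\cite{Jiang} treat a discrete attribute with a
number of draws that is not fixed in advance. On a two-point space, error-free
selection amounts to the stochastic ordering of binomial laws, for which see
Klenke and Mattner~\cite{KM}.

Here we solve the problem for any number $n<N$ of selected points. We measure the
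error on the joint law of the whole output, so it covers every test that can be
applied to the event file. The competing rules may iterate, reuse rejected points
and know $f$ completely.

Sec.~\ref{proc} constructs an iterative procedure that makes no error.
Sec.~\ref{stop} adds the stopping rule and proves the main result,
Theorem~\ref{main}. Sec.~\ref{general} treats arbitrary weights, including a
version in which nothing about their distribution need be known. Three examples
are solved analytically in Sec.~\ref{examples}, and Sec.~\ref{concl} discusses
the limits of the method.

\section{An exact iterative procedure}
\label{proc}

Let $f\ge0$ have integral $I\in(0,\infty)$, and let the probability density $g$
be positive wherever $f$ is. Write $P$ and $Q$ for the laws with densities $f/I$
and $g$. A point with law $P$ is a \emph{true event}. The normalised weight is
$w=f/(Ig)$, and $M\le\infty$ is its essential supremum.

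The sample consists of $N$ independent points with law $Q$. For $1\le n<N$, a
\emph{selection rule} chooses $n$ distinct members of the sample, using any
information and any extra random numbers. We compare the law $R$ of its output
with $P^n$ through the total variation distance $\sup_A|R(A)-P^n(A)|$ and, when
$R\ll P^n$, through the divergences
\[
D_\phi(R)=\int\phi\Big(\frac{dR}{dP^n}\Big)\,dP^n,
\qquad \phi\ \text{convex},\quad \phi(1)=0 .
\]
The choice $\phi(y)=y\ln y$ gives the relative entropy. Shuffling the output
increases none of these quantities, so outputs are always put in uniformly random
order. We write $\eps^*(n,N)$ for the least total variation distance and
$D^*(n,N)$ for the least relative entropy.

It is convenient to describe a point $x$ by its quantile $u$ and its \emph{clock}
$t$,
\[
u=Q\big(w<w(x)\big)+\xi\,Q\big(w=w(x)\big),\qquad t=-\ln u ,
\]
where $\xi$ is an independent uniform number that breaks ties.\footnote{We regard
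$\xi$ as part of the point. This does not change the optimal errors. A rule that
ignores $\xi$ has the same error with or without it, and erasing $\xi$ from an
output cannot increase the error.}
Under $Q$, the quantile is uniform on $(0,1)$ and the clock is exponential with
rate one. Heavy points have small clocks. We have $w=W(u)$, where $W$ is the
left-continuous quantile function of the weight. Under $P$, the quantile has
density $W$ and distribution function $F(u)=\int_0^uW$. Given its clock, a point
has the same law under $P$ and $Q$.

Until Sec.~\ref{general} we assume $w>0$ almost surely. For example, points that
fail kinematic cuts can be dropped before they are counted in $N$. The clock of a
true event then has the right-continuous hazard rate
\begin{equation}\label{kappa}
\kappa(t)=\frac{u\,W(u)}{F(u)}\ge1,\qquad u=e^{-t},
\end{equation}
with $\kappa(0)=M$. Since $F(u)/u$ is the mean weight of the points with clock
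above $t$, the number $1/\kappa(t)$ is the hit-and-miss efficiency on those
points, with $W(u)$ as the maximum. The hazard determines the weight:
\begin{equation}\label{wk}
w=w_\kappa(t):=\kappa(t)\exp\Big(-\int_0^t(\kappa(s)-1)\,ds\Big).
\end{equation}

Suppose that $k$ events are wanted from $K>k$ points, and put $r=K/k$. If
$\kappa\equiv r$, the smallest of the $K$ sample clocks and the smallest of $k$
true clocks are both exponential with rate $K$. The heaviest point can then be
accepted without error. If only $\kappa\le r$, we reach this situation by giving
every point a new random clock. Put
\[
p(t)=\frac{\kappa(t)-1}{r-1}\in[0,1],\qquad A(t)=\int_0^tp(s)\,ds,
\]
and replace the clock $T$ by
\begin{equation}\label{key}
T'=\begin{cases}
A(T)&\text{with probability } p(T),\\
A(T)+\zeta&\text{otherwise,}
\end{cases}
\end{equation}
where the delay $\zeta$ is an independent exponential variable of rate one. For
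constant $p$ this is one step of the exponential autoregression of Gaver and
Lewis~\cite{GL}.

\begin{lemma}\label{reclock}
If $T$ is exponential with rate one, so is $T'$, and
$\E[\,re^{-(r-1)T'}\mid T\,]=w_\kappa(T)$.
\end{lemma}

\begin{proof}
For $z\ge0$ we have $\E e^{-z\zeta}=1/(1+z)$, and therefore
\[
\E\big[(1+z)e^{-zT'}\mid T=t\big]=\big(1+zp(t)\big)e^{-zA(t)} .
\]
Taking $z=r-1$ gives the second claim. The right side multiplied by $e^{-t}$ is
the derivative of $-e^{-t-zA(t)}$, so its integral over $t$ is one. Hence
$\E e^{-zT'}=1/(1+z)$ for all $z\ge0$, which is the first claim.
\end{proof}

The new weight $re^{-(r-1)T'}$ thus equals the old one on average, and it has
constant hazard $r$. This gives the following \emph{completion procedure}.

\begin{enumerate}
\item Set $r=K/k$ and apply (\ref{key}) independently to each remaining point.
\item Accept the point with the smallest clock, and subtract its clock from all
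the others.
\item Replace $\kappa$ by the constant $r$, and lower both $K$ and $k$ by one. If
$k>0$, return to step 1.
\end{enumerate}

\begin{lemma}\label{complete}
Let $1\le k<K$ and $1\le\kappa\le K/k$. Let $K$ points be independent with a law
$\mu$ under which the clock $T$ is exponential with rate one. Then the $k$
accepted points, in random order, are independent with law $w_\kappa(T)\,\mu$.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $\mu$ and $\kappa$ at once. Let $\mu'$ be the
joint law of a point and its new clock $T'$, and put $\nu'=re^{-(r-1)T'}\mu'$. By
Lemma~\ref{reclock}, erasing $T'$ turns $\nu'$ into $w_\kappa(T)\mu$. It is
therefore enough to produce $k$ independent points with law $\nu'$.

Under $\mu'$ and $\nu'$ the clock $T'$ is exponential, with rates $1$ and $r$
respectively. Among $K$ points from $\mu'$, the one with the smallest clock has
density $Ke^{-(K-1)T'}$ relative to $\mu'$. Among $k$ points from $\nu'$, it has
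density
\[
k\cdot re^{-(r-1)T'}\cdot e^{-(k-1)rT'}=Ke^{-(K-1)T'} .
\]
The two laws agree, which settles $k=1$.

For $k>1$, condition on this point and call its clock $s$. In the first
collection the other $K-1$ points are independent with law
$\mu'_s=\mu'(\,\cdot\mid T'>s)$, under which $T'-s$ is exponential with rate one.
In the second collection the other $k-1$ points are independent with law
$re^{-(r-1)(T'-s)}\mu'_s$. This is the same problem with constant hazard $r$.
Since $r\le(K-1)/(k-1)$, the induction hypothesis applies.
\end{proof}

The iterations are cheap. In every pass after the first, $p$ is the constant
$k/(k+1)$, where $k$ events are still needed. It does not depend on $f$. All
clocks undergo a common affine map, which can be stored once, and each is delayed
with probability $1/(k+1)$. The delayed points can be drawn as a uniform subset
of binomial size. The expected number of these delays is at most
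$N\sum_{k=1}^{n-1}1/(k+1)\le N\ln n$. If the clocks are kept in a heap, the
procedure takes $O(N\log^2N)$ operations on average, counting an evaluation of
$\kappa$ or $A$ as one operation.

\section{The optimal stopping rule}
\label{stop}

Lemma~\ref{complete} requires $\kappa\le N/n$. When more events are requested,
the sample is short of heavy points, and we must decide how to use the ones it
has. We call the weights \emph{regular} if $w>0$ almost surely and $\kappa$ is
non-increasing. In words, removing the heaviest part of phase space never lowers
the hit-and-miss efficiency on the rest.

The weights are regular whenever $\ln w$ has a log-concave density. Indeed, its
distribution function $G$ is then log-concave, and at the weight $e^\ell$
\[
\frac1\kappa=e^{-\ell}\,\E_Q[\,w\mid w\le e^\ell\,]
=1-\int_0^\infty e^{-y}\,\frac{G(\ell-y)}{G(\ell)}\,dy .
\]
The ratio in the integrand is non-decreasing in $\ell$, so $\kappa$ is
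non-decreasing in the weight. This covers log-normal, gamma and Pareto weights,
and the Gaussian peaks of Sec.~\ref{examples}.

The full algorithm for regular weights is as follows.

\begin{enumerate}
\item Compute and sort the clocks $t_1<\dots<t_N$. Let $j(t)$ be the number of
them that are at most $t$.
\item Accept the points in this order, up to and including the time
\begin{equation}\label{tau}
\tau=\inf\Big\{t\ge0:\ \frac{N-j(t)}{\kappa(t)}\ge n-j(t)\Big\}.
\end{equation}
\item If $j(\tau)<n$, run the completion procedure on the other points. Use the
clocks $t_i-\tau$, the hazard $\kappa(\tau+\cdot)$, and the numbers $K=N-j(\tau)$
and $k=n-j(\tau)$.
\end{enumerate}

Rule (\ref{tau}) stops as soon as the mean hit-and-miss yield of the remaining
points covers the number of events still needed. Keeping all heavy points and
drawing among the light ones is familiar from the resampling scheme of Fearnhead
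and Clifford~\cite{FC}, whose threshold is an empirical counterpart of
(\ref{tau}). Their output remains weighted. Here step 3 supplies exactly
independent events, and this makes the joint law optimal.

For $0\le j\le n$ define
\[
b_j(t)=(n-j)\kappa(t),\qquad
e_j(t)=\big(b_j(t)-(N-j)\big)_+,\qquad
\gamma_j(t)=\min\Big\{1,\frac{N-j}{b_j(t)}\Big\},
\]
with $\gamma_n=1$. For $n$ points with clocks $s_1<\dots<s_n$ and counting
function $j_s(t)$, put
\begin{equation}\label{L}
L(s)=\prod_{i=1}^n\gamma_{i-1}(s_i)\;\exp\int_0^\infty e_{j_s(t)}(t)\,dt .
\end{equation}
The integral is finite because $\kappa$ is locally integrable and $e_n=0$.
Finally, let $\psi(y)=y-1-\ln y$ for $y>1$ and $\psi(y)=0$ otherwise.

\begin{theorem}\label{main}
Let the weights be regular and $1\le n<N$. Let $R^*$ be the output law of the
algorithm.
\begin{enumerate}
\item[(i)] The density of $R^*$ relative to $P^n$ is $L$.
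\item[(ii)] Every selection rule has $D_\phi(R)\ge D_\phi(R^*)$ for every convex
$\phi$. In particular $\eps^*(n,N)=\E_{P^n}(1-L)_+$.
\item[(iii)] The least relative entropy is
\begin{equation}\label{KL}
D^*(n,N)=\int_0^\infty\sum_{j=0}^{n-1}\binom Nj(1-e^{-t})^je^{-(N-j)t}\,
(N-j)\,\psi\Big(\frac{(n-j)\kappa(t)}{N-j}\Big)\,dt .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\kappa\ge1$ and $\kappa$ is non-increasing, $b_j(t)-(N-j)$ is
non-increasing in both $j$ and $t$ for $j\le n$. Along the sample path it is
positive before $\tau$. We have $\tau\le t_n$, and by right continuity the
inequality in (\ref{tau}) holds at $\tau$. Consequently
\begin{equation}\label{after}
e_j(t)=0\quad\text{and}\quad\gamma_j(t)=1
\qquad\text{for } t\ge\tau,\quad j(\tau)\le j\le n .
\end{equation}

(i) The ordered clocks of $n$ true events have density
\begin{equation}\label{truedens}
\prod_{i=1}^n b_{i-1}(s_i)\,\exp\Big(-\int_0^\infty b_{j_s(t)}(t)\,dt\Big).
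\end{equation}
The time $\tau$ is a stopping time for the sample clocks. Given the history up to
$\tau$, the remaining points are independent with law $Q(\,\cdot\mid t>\tau)$,
and their shifted clocks are exponential with rate one. If $k>0$, then
$\kappa(\tau+\cdot)\le\kappa(\tau)\le K/k$. By Lemma~\ref{complete} and
(\ref{wk}), step 3 returns independent points with law $P(\,\cdot\mid t>\tau)$.

The output and the sample agree up to $\tau$, so $\tau$ and $J=j(\tau)$ can be
read from the output. Its ordered original clocks therefore have density
\[
\prod_{i\le J}(N-i+1)\,e^{-\int_0^\tau(N-j_s(t))\,dt}\;\cdot\;
\prod_{i>J}b_{i-1}(s_i)\,e^{-\int_\tau^\infty b_{j_s(t)}(t)\,dt}.
\]
This is the law of a birth process with rate $\min\{N-j,\,b_j(t)\}$. Dividing by
(\ref{truedens}) and using (\ref{after}) gives $L(s)$ almost everywhere. The
algorithm looks only at clocks, and a point with a given clock has the same law
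under $P$ and $Q$. So $L$ is also the density ratio for the points themselves.

(ii) The function $L$ is non-decreasing in the ordered clocks. Indeed, if
$s_i\le s_i'$ for all $i$, then $\gamma_{i-1}(s_i)\le\gamma_{i-1}(s'_i)$. Also
$j_{s'}\le j_s$, so that $e_{j_s(t)}(t)\le e_{j_{s'}(t)}(t)$.

Run any selection rule and our algorithm on the same sample, and let $s'$ and
$s^*$ be their ordered output clocks. The $i$-th smallest clock of a subset is at
least $t_i$. By (\ref{after}), nothing after $\tau$ contributes to $L(s^*)$ or to
$L(t_1,\dots,t_n)$. Hence, sample by sample,
\[
L(s')\ge L(t_1,\dots,t_n)=L(s^*).
\]
It follows that $R(L<\lambda)\le R^*(L<\lambda)$ for every $\lambda>0$. Since
$R\le\binom NnQ^n$ and $w>0$, the density $L_R=dR/dP^n$ exists, and
\begin{equation}\label{hockey}
\begin{split}
\E_{P^n}(\lambda-L)_+&=\lambda P^n(L<\lambda)-R^*(L<\lambda)\\
&\le\lambda P^n(L<\lambda)-R(L<\lambda)\le\E_{P^n}(\lambda-L_R)_+ .
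\end{split}
\end{equation}
Both $L$ and $L_R$ have mean one. For variables with equal means, the
inequalities (\ref{hockey}) are equivalent to $\E\phi(L)\le\E\phi(L_R)$ for all
convex $\phi$ \cite[Sec.~3.A]{SS}. The case $\lambda=1$ is the statement about
total variation.

(iii) Up to $\tau$ the output path jumps at rate $N-j$. In $\E_{R^*}\ln L$ we may
therefore replace the sum over jumps by an integral against this rate:
\[
D^*=\E\int_0^\tau\big[(N-j)\ln\gamma_j(t)+e_j(t)\big]dt
=\E\int_0^\tau(N-j)\,\psi\Big(\frac{b_j(t)}{N-j}\Big)dt,\qquad j=j(t).
\]
Both terms are integrable, since $0\le-(N-j)\ln\gamma_j\le e_j\le n\kappa$ and
$\E\int_0^{t_n}\kappa\,dt<\infty$. Along the sample path the last integrand
vanishes between $\tau$ and $t_n$, so we may integrate over all $t$ with
$j(t)<n$. The count $j(t)$ is binomial with parameters $N$ and $1-e^{-t}$, which
gives (\ref{KL}).
\end{proof}

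Formula (\ref{KL}) gives the whole trade-off between the number of events and
their quality. It vanishes exactly when $n\le N/M$. For regular bounded weights
we thus obtain $\lfloor N/M\rfloor$ exact events on every run, a number that
hit-and-miss reaches about half of the time when $N$ is large. Applying the known
one-point solution to disjoint blocks gives only
$\lfloor N/\lceil M\rceil\rfloor$ exact events, that is, about $0.5N$ against
$0.91N$ at $M=1.1$.

\section{Arbitrary weights}
\label{general}

We now drop regularity and allow zero weights. Let $u^\downarrow$ be the vector
of the $n$ largest sample quantiles, in decreasing order. Let $y^\downarrow$ be
the ordered quantiles of $n$ true events. No selection can be heavier than
$u^\downarrow$, and the next theorem shows that this is the only obstruction.

\begin{theorem}\label{gen}
For all $P\ll Q$ and $1\le n<N$,
\begin{equation}\label{var}
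\eps^*(n,N)=\sup_U\big[\Pr(y^\downarrow\in U)-\Pr(u^\downarrow\in U)\big],
\end{equation}
where $U$ runs over the Borel subsets of $[0,1]^n$ that are closed under
increasing any coordinate. Some selection rule attains this value.
\end{theorem}

\begin{proof}
Call the supremum $\Delta$. If the ordered output quantiles of a rule lie in $U$,
then so does $u^\downarrow$. Hence $\eps^*\ge\Delta$.

For the converse we use Strassen's theorem \cite[Theorem~11]{Strassen}. Let $\mu$
and $\nu$ be laws on Polish spaces, and let $\mathcal C$ be a non-empty closed
relation between the spaces. Then a coupling with $\Pr(\mathcal C)\ge1-\Delta$
exists if, for every open set $O$,
\[
\nu(O)\le\mu\{u:\ (u,y)\in\mathcal C\text{ for some }y\in O\}+\Delta .
\]
Let $\mu$ be uniform on $[0,1]^N$ and let $\nu$ have density $\prod_iW(y_i)$ on
$[0,1]^n$. Let $(u,y)\in\mathcal C$ mean that $y$ consists of $n$ coordinates of
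$u$ with distinct indices. For an $n$-set $S$ of indices, write $u_S$ for the
corresponding coordinates in index order. Taking complements, it suffices to
prove for every Borel set $B\subset[0,1]^n$ that
\begin{equation}\label{hall}
\mu(H)\le\nu(B)+\Delta,\qquad H=\{u:\ u_S\in B\text{ for all }S\}.
\end{equation}

We use compression, a standard device of extremal set theory~\cite{Frankl}. Let
$C_i$ replace each section of a set in direction $i$ by the interval $[0,l)$ of
the same length $l$. This operation preserves Borel measurability and volume. It
cannot increase $\nu$, because $W$ is non-decreasing. The resulting set is closed
downwards in direction $i$, and in every direction in which the original set was.

Suppose that $u_S\in B_0$ for all $u\in H_0$, and take $u\in C_iH_0$. If
$i\notin S$, the section of $H_0$ through $u$ is non-empty, so still
$u_S\in B_0$. If $i$ is the $m$-th element of $S$, that section is contained in
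the corresponding section of $B_0$, so $u_S\in C_mB_0$. Now put
$H'=C_N\cdots C_1H$ and $B'=C_n\cdots C_1B$. Applying this observation $N$ times
shows that $u_S\in B'$ for every $u\in H'$ and every $S$. Moreover
$\mu(H')=\mu(H)$, $\nu(B')\le\nu(B)$, and $B'$ is closed downwards in all
directions.

Let $S^*$ hold the indices of the $n$ largest coordinates of $u$. Then $u_{S^*}$
is $u^\downarrow$ in an independent uniformly random order, and $\nu$ is the law
of $y^\downarrow$ in such an order. For each fixed order, lying outside $B'$ is
an increasing event, to which the definition of $\Delta$ applies. Averaging over
the order gives
\[
\mu(H)=\mu(H')\le\Pr(u_{S^*}\in B')\le\nu(B')+\Delta\le\nu(B)+\Delta .
\]
This proves (\ref{hall}). Given the sample quantiles $u$, draw $y$ from its
conditional law in Strassen's coupling. If $(u,y)\in\mathcal C$, select the
corresponding points, and otherwise select any $n$ points. The output quantiles
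are within $\Delta$ of $\nu$ in total variation. The rule uses only quantiles, so
the same bound holds for the points.
\end{proof}

For $n=1$, formula (\ref{var}) becomes $\sup_u[u^N-F(u)]$, in agreement
with~\cite{Hu}. For positive weights, raising $\kappa$ pointwise makes
$y^\downarrow$ stochastically larger, so it cannot lower (\ref{var}). Any two
regular hazards that enclose $\kappa$ therefore give explicit lower and upper
bounds on $\eps^*$ through Theorem~\ref{main}.

The theorem also limits methods with a random yield, such as that of~\cite{Sh}.
Suppose that the output can be coupled to a sequence of independent true events
so that, with probability at least $1-\eps$, it is an initial segment of that
sequence. Take its first $n$ points, adding arbitrary sample points if there are
too few. This is a selection rule with error at most
$\eps+\Pr(\text{yield}<n)$. Hence
\[
\Pr(\text{yield}\ge n)\le1+\eps-\eps^*(n,N).
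\]

In one setting the optimal rule needs no knowledge of $I$, $M$ or the weight
distribution. Suppose that we simulate a fixed integrated luminosity $\Lambda$,
so that the target is the Poisson process with intensity $\Lambda f$. Let the
sample size be Poisson with mean $N$. Write $\omega=f/g$ and $\theta=\Lambda/N$.
The following statement extends the optimality of clipping~\cite{OBRS} from
one-point acceptance functions to the joint law and to all rules.

\begin{proposition}\label{poisson}
Among all rules that return a subset of this sample, independent acceptance with
probability $\min\{1,\theta\omega\}$ minimises the total variation distance and
every convex divergence from the target process. The least relative entropy is
$N\int\psi(\theta\omega)\,g\,dx$.
\end{proposition}

\begin{proof}
Deleting points with $f=0$ from an output cannot increase its error, so we may
assume that the competing output has a density relative to the target. The
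clipped output is a Poisson process with intensity $Ng\min\{1,\theta\omega\}$.
Its density relative to the target, at a finite set of points $X$, is
\[
L(X)=\exp\Big(N\int(\theta\omega-1)_+\,g\,dx\Big)
\prod_{x\in X}\min\Big\{1,\frac1{\theta\omega(x)}\Big\}.
\]
Among subsets of the sample, $L$ is smallest on those that contain every point
with $\theta\omega>1$. The clipped output is always such a subset. So
(\ref{hockey}) holds with the target process in place of $P^n$. Taking the mean
of $\ln L$ under the clipped law gives the relative entropy.
\end{proof}

In this setting a second pass over the rejected points cannot help. For $\theta$
fixed in advance, the sum $\sum_i\psi(\theta\omega_i)$ over the weighted sample
is an unbiased estimate of the relative entropy of the entire event file.

\section{Analytic examples}
\label{examples}

In the first two examples $g$ is the standard normal density in $d\ge2$
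dimensions and $f(x)=\exp(-\sigma^2|x|^2/2)$ with $\sigma>1$. Then
\[
w=M e^{-(\sigma^2-1)\rho},\qquad M=\sigma^d,\qquad \rho=|x|^2/2 .
\]
Under $Q$ the variable $\rho$ has the gamma law with shape $\beta=d/2\ge1$. Its
density is log-concave, so the weights are regular.

The first example is $d=2$, where $t=\rho$ and $\kappa\equiv M$. If $nM>N$, the
stopping rule accepts exactly the $J=\lceil(nM-N)/(M-1)\rceil$ heaviest points.
The sample path spends a mean time $1/(N-j)$ at level $j$, so (\ref{KL}) becomes
\[
D^*(n,N)=\sum_{j=0}^{J-1}\psi\Big(\frac{M(n-j)}{N-j}\Big).
\]
Take $M=10$ and $N=10^6$. Hit-and-miss gives $100\,000$ events on average, with
standard deviation $300$. Our procedure gives $100\,000$ exact events on every
run. For $n=101\,000$ we have $J=1112$, and $\psi(y)\le(y-1)^2/2$ yields
\[
D^*\le\sum_{j=0}^{1111}\frac{(10^4-9j)^2}{2(N-1111)^2}
\le\frac{10^8+10^{12}/27}{2(N-1111)^2}<0.019 .
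\]
By Pinsker's inequality, this whole file is within total variation distance
$\sqrt{D^*/2}<0.1$ of an independent sample.

The second example is $d\ge3$. Let $n^*(\eps)$ be the largest $n$ with
$\eps^*(n,N)\le\eps$, for a fixed $\eps\in(0,1)$. Define $z$ by
$2\Phi(z)-1=\eps$, where $\Phi$ is the standard normal distribution function. We
show that, as $N\to\infty$,
\begin{equation}\label{gauss}
n^*(\eps)=\frac NM\left[1+(1+o(1))
\left(\frac{2z^2(\sigma^2-1)^{d/2}\,\Gamma(d/2+3)}{N}\right)^{2/(d+4)}\right].
\end{equation}
Near the peak $t\sim\rho^\beta/\Gamma(\beta+1)$, and (\ref{kappa}) gives
$\kappa=w\,(1+O(t))$. Since $\beta>1$, it follows that, as $t\to0$,
\[
\kappa(t)=M\big[1-(1+o(1))(t/c)^{1/\beta}\big],\qquad
c=\frac{(\sigma^2-1)^{-\beta}}{\Gamma(\beta+1)} .
\]
Put $n=(1+\delta)N/M$ with $\delta>0$, and suppose that
\[
\frac{2cN\delta^{\beta+2}}{(\beta+1)(\beta+2)}\to V\in(0,\infty).
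\]
Let $j(t)$ now count the clocks of $n$ true events. Write $b=b_{j(t-)}(t)$ and
$\eta=1-\gamma_{j(t-)}(t)$. Then (\ref{L}) reads
\[
\ln L=\int\ln(1-\eta)\,(dj-b\,dt)+\int\big[\eta+\ln(1-\eta)\big]\,b\,dt .
\]
Because $\gamma_j\ge\gamma_0$, we have $0\le\eta\le\delta$, and $\eta=0$ for
$t\ge2c\delta^\beta$ when $N$ is large. Up to that time
$j/n=O(\delta^\beta)=o(\delta)$ in probability, since $\E j(t)\le nMt$. Uniformly
on this range, and in probability,
\[
b=N(1+o(1)),\qquad \eta=\big(\delta-(t/c)^{1/\beta}\big)_++o(\delta).
\]
Integration gives $\int\eta^2b\,dt\to V$ in probability. So the second term of
$\ln L$ tends to $-V/2$. The first is the final value of a martingale whose jumps
are $O(\delta)$ and whose predictable variance tends to $V$. By the martingale
central limit theorem~\cite{Reb}, it is asymptotically normal with mean zero and
variance $V$. Therefore
\[
\eps^*(n,N)=\E_{P^n}(1-L)_+\to2\Phi(\sqrt V/2)-1 .
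\]
Dropping an event cannot increase the error, so $\eps^*$ is non-decreasing in
$n$. Solving $V=4z^2$ for $\delta$ now gives (\ref{gauss}).

The optimal excess over $N/M$ is thus of order $N^{(d+2)/(d+4)}$. For comparison,
the one-event clipping bound $\E_Q(w-N/n)_+$, as used in~\cite{SPJ}, is of order
$\delta^{\beta+1}$ here. Summed over $n$ events, it certifies an excess only of
order $N^{d/(d+2)}$.

The third example has the unbounded Pareto weights
$w=(1-1/\alpha)(1-u)^{-1/\alpha}$ with $\alpha>1$. They are regular, and
$\kappa(t)\sim(1-1/\alpha)t^{-1/\alpha}$ as $t\to0$. Let
$(1-1/\alpha)\,n\sim xN^{1-1/\alpha}$ with $x>0$, and substitute $t=y/N$ in
(\ref{KL}). For fixed $y$ the binomial count stays bounded in probability, so the
integrand tends to $\psi(xy^{-1/\alpha})$. It is at most $\psi(n\kappa(y/N)/N)$.
For large $N$ this is bounded by the integrable function $\psi(Cy^{-1/\alpha})$,
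with a constant $C$. Dominated convergence gives
\[
D^*(n,N)\to\int_0^\infty\psi(xy^{-1/\alpha})\,dy=\frac{x^\alpha}{\alpha(\alpha-1)} .
\]
Since $D^*$ is also non-decreasing in $n$, the largest number of events within a
fixed relative entropy $D>0$ is
\[
n\sim\frac{\alpha}{\alpha-1}\,\big(\alpha(\alpha-1)D\big)^{1/\alpha}\,N^{1-1/\alpha}.
\]
The largest sampled weight is of order $N^{1/\alpha}$, so hit-and-miss with the
sample maximum already yields of order $N^{1-1/\alpha}$ events. No reuse of
rejected points can improve this exponent at fixed relative entropy.

\section{Discussion and Conclusions}
\label{concl}

We have determined the least error with which $n$ unweighted events can be taken
from $N$ weighted points. For regular weights the optimal method has two stages.
It keeps the heaviest points until the rule (\ref{tau}) stops it. It then
repeatedly updates the remaining points by (\ref{key}) and accepts the one with
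the smallest clock. As in~\cite{Sh}, the repeated update is a simple formula that
does not depend on $f$ and needs no new function values. In addition, the joint
law of the output is known exactly, and no other selection rule has a smaller
convex divergence.

The results also set a limit on recycling. Suppose that $M<\infty$ and that $n/N$
tends to a number above $1/M$. Choose $M'$ strictly between $\lim N/n$ and $M$.
By the law of large numbers, $n$ true events contain more points with $w>M'$ than
the whole sample does, so $\eps^*\to1$. A constant-factor gain over the exact von
Neumann procedure therefore becomes detectable in a large enough sample.

There are three limitations. First, the algorithm of Theorem~\ref{main} needs the
one-dimensional distribution of the weights, and we have not bounded the extra
error caused by estimating it. The lower bounds and Proposition~\ref{poisson} are
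unaffected by this. Second, for irregular weights Theorem~\ref{gen} gives the
optimal total variation error, but no efficient rule that attains it. Third, all
statements concern selection among independent points that have already been
evaluated. A method that uses further structure of $f$ to create new points is
not subject to these bounds.

\begin{thebibliography}{99}

\bibitem{vN} J.~von Neumann, \emph{Various techniques used in connection with
random digits}, Nat. Bur. Standards Appl. Math. Ser. \textbf{12} (1951) 36.

\bibitem{Sh} A.~Sherstnev, \emph{An iterative rejection sampling method},
arXiv:0807.2823.

\bibitem{primer} M.~van Beekveld, E.~Bothmann, A.~Buckley, C.~G\"utschow,
P.~Skands and R.~Winterhalder, \emph{The Monte Carlo ecosystem in high-energy
physics: a primer}, arXiv:2605.16036.

\bibitem{BP} A.~Block and Y.~Polyanskiy, \emph{The sample complexity of
approximate rejection sampling with applications to smoothed online learning},
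arXiv:2302.04658.

\bibitem{SPJ} S.~Shin, J.~Pang and K.-S.~Jun, \emph{Uniform race: parameter-free
approximate rejection sampling}, arXiv:2609.34639.

\bibitem{OBRS} A.~Verine, M.~S.~Pydi, B.~Negrevergne and Y.~Chevaleyre,
\emph{Optimal budgeted rejection sampling for generative models}, AISTATS 2024,
arXiv:2311.00460.

\bibitem{Border} K.~C.~Border, \emph{Implementation of reduced form auctions: a
geometric approach}, Econometrica \textbf{59} (1991) 1175.

\bibitem{Hu} Z.~Hu, T.~Zheng, V.~Viswanathan, Z.~Chen, R.~A.~Rossi, Y.~Wu,
D.~Manocha and H.~Huang, \emph{Towards optimal multi-draft speculative decoding},
arXiv:2502.18779.

\bibitem{Thams} N.~Thams, S.~Saengkyongam, N.~Pfister and J.~Peters,
\emph{Statistical testing under distributional shifts}, J. R. Stat. Soc. B
\textbf{85} (2023) 597.

\bibitem{Jiang} K.~Jiang, M.~Austern, E.~Dobriban and J.~M.~Klusowski,
\emph{Statistical attribute alignment for black-box generative AI via output
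post-processing}, arXiv:2609.31607.

\bibitem{KM} A.~Klenke and L.~Mattner, \emph{Stochastic ordering of classical
discrete distributions}, Adv. Appl. Probab. \textbf{42} (2010) 392.

\bibitem{GL} D.~P.~Gaver and P.~A.~W.~Lewis, \emph{First-order autoregressive
gamma sequences and point processes}, Adv. Appl. Probab. \textbf{12} (1980) 727.

\bibitem{FC} P.~Fearnhead and P.~Clifford, \emph{On-line inference for hidden
Markov models via particle filters}, J. R. Stat. Soc. B \textbf{65} (2003) 887.

\bibitem{SS} M.~Shaked and J.~G.~Shanthikumar, \emph{Stochastic Orders},
Springer, 2007.

\bibitem{Strassen} V.~Strassen, \emph{The existence of probability measures with
given marginals}, Ann. Math. Statist. \textbf{36} (1965) 423.

\bibitem{Frankl} P.~Frankl, \emph{The shifting technique in extremal set theory},
in Surveys in Combinatorics 1987, Cambridge University Press, p.~81.

\bibitem{Reb} R.~Rebolledo, \emph{Central limit theorems for local martingales},
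Z. Wahrsch. Verw. Gebiete \textbf{51} (1980) 269.

\end{thebibliography}

\end{document}
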